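\documentclass[aps,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sff}{\sigma_{\mathrm{FF}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact bounds on the density, flux flow and Nernst signal of staggered flux vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vortices with a staggered flux core have been proposed to explain why underdoped cuprates show a large Nernst signal but little excess conductivity far above $T_c$. We derive exact bounds for this scenario. In the effective model of Honerkamp and Lee the vortex density lies between constant multiples of $T/J$ and $(T/J)^{2/3}$ for $xJ\lesssim T\lesssim J$. The dilute regime is therefore parametrically wide at small doping $x$, but the density is set by $J$ rather than by the small staggered flux energy. We then bound the flux-flow conductivity from below by the inverse vortex density. Finally we prove an inequality that limits the Nernst response in terms of this conductivity, the local relaxation rate and equilibrium quantities. It holds at every core energy, temperature and field, and also in XY and Ginzburg-Landau models with relaxational dynamics.
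\end{abstract}
\maketitle

Different probes disagree on how far superconducting (SC) fluctuations extend into the pseudogap phase of the underdoped cuprates. The Nernst effect and the diamagnetism persist to several times $T_c$ \cite{wang}, whereas the excess conductivity fades much earlier \cite{bilbro}. If all three signals come from the same thermal vortices, a theory has to make the first two large while keeping the third small.

Honerkamp and Lee \cite{hl} proposed that a staggered flux (SF) state in the vortex core can do this. They start from the estimate $\sff\approx\zeta/\Phi_0^2n_V$ for the flux-flow conductivity \cite{hn}, where $\zeta$ is the vortex friction and $n_V$ the vortex density. A cheap core supplies enough vortices to keep $\sff$ small, yet not so many that they overlap. Their Monte Carlo study of a generalized XY model gave $T_c\approx0.75xJ$ and a density that is still growing far above $T_c$. They traced this density to the energy difference between the SF and SC states, which vanishes with the doping $x$. They did not calculate $\sff$ or the Nernst signal.

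Later work has addressed transport in related models. The thermoelectric coefficient $\alpha_{xy}$ and the magnetization $M$ are known in the Gaussian approximation \cite{ush}, from a high-temperature expansion \cite{prv}, and from simulations \cite{prv,sim}. The ratio $|M|/T\alpha_{xy}$ equals 2 in the first two cases, but not in general. Wachtel and Orgad \cite{wo} included the core energy in a Debye-H\"uckel theory, and could match the data only with a very large vortex mobility. Bilbro et al.\ \cite{bilbro} reached the same conclusion by reading the ratio of susceptibility to conductivity as a vortex diffusion constant \cite{orenstein}. These arguments leave open whether a suitable core, treated beyond such approximations, could remove the difficulty. To our knowledge no exact relation ties $\alpha_{xy}$ to $\sff$. The second law does not supply one, because $\alpha_{xy}$ drops out of the entropy production.

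Here we obtain three exact results. Eq.~(\ref{density}) bounds the vortex density of the model of Ref.~\cite{hl} throughout the range of interest. It establishes the wide dilute regime and corrects the energy scale that controls it. Eq.~(\ref{flow}) turns the flux-flow estimate into an inequality. Eq.~(\ref{main}) connects the Nernst response, the diamagnetism and $\sff$, and it contains no property of the core.

We first define the model. The sites $i=(\ell_i,y_i)$ form an $L\times L$ square lattice with free boundaries, and $N=L^2$. We set $\hbar$, $2e$, $k_B$ and the lattice constant to one, so $\Phi_0=2\pi$, and write $\beta=1/T$. Each site carries a phase $\phi_i$ and an angle $\theta_i\in[0,\pi]$ with flat measure. The SF states are $\theta=0,\pi$. Each bond carries an integer $n_{ij}=-n_{ji}$ and the phase difference
\[
\eta_{ij}=\phi_j-\phi_i-A_{ij}+2\pi n_{ij}.
\]
The vorticity $q_p$ is the sum of $n_{ij}$ around the plaquette $p$, and the vortex plaquettes (VP) are those with $q_p\ne0$. The energy is
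\begin{align}
H={}&\sum_{\langle ij\rangle}\big[-\rho_s(\theta_i,\theta_j)\cos\eta_{ij}+U(\eta_{ij})\big]\nonumber\\
&+K\sum_{\langle ij\rangle}(\theta_i-\theta_j)^2+m_\theta\sum_{i\notin\mathrm{VP}}\cos^2\theta_i\nonumber\\
&+4\sum_{p\in\mathrm{VP}}\big(m_\theta+m_n\sin^6\bar\theta_p\big).\label{ham}
\end{align}
Here $\bar\theta_p$ is the average over the corners of $p$, and $i\notin\mathrm{VP}$ means that $i$ is not a corner of any VP. The stiffness $\rho_s$ is symmetric in its arguments. The couplings $\rho_s$, $K$ and $m_\theta$ lie between zero and a fixed multiple of $xJ$. The cost of a Fermi liquid core, $m_n\approx(0.25-x)J/2$, stays finite as $x\to0$.

The wall $U(\eta)=\Lambda\max(|\eta|-\pi,0)^4$ selects the branch of $\eta$. For $\Lambda=\infty$, $q_p=0,\pm1$ is the usual lattice vorticity and (\ref{ham}) is the model of Ref.~\cite{hl}. For transport we keep $\Lambda$ finite, so that the current is an ordinary function. None of our bounds deteriorates as $\Lambda$ grows. We define $n_V=\av{\sum_pq_p^2}/N$, which counts the vortices when $\Lambda=\infty$.

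Our first result concerns zero magnetic field. For every $\kappa>0$ there are constants $C$ and $\Lambda_0\ge1$, independent of $x$, $T$, $m_n$ and $\Lambda$, such that
\begin{equation}
\frac1C\,\frac{T}{m_n}\le n_V\le C\left(\frac{T}{m_n}\right)^{2/3}\label{density}
\end{equation}
whenever $\kappa xJ\le T\le m_n$ and $\Lambda_0T\le\Lambda\le\infty$. The bounds refer to the lower and upper limits of $n_V$ as $L\to\infty$ through multiples of 6.

For the derivation put $\epsilon=(T/m_n)^{1/6}$ and $w=e^{-\beta U}$, and let $C$ change from line to line. Each term of order $xJ$ changes the Boltzmann weight by a bounded factor. The partition function is at least $C^{-N}$, as one sees by setting $n_{ij}=0$ and confining all phases to an arc of length one. Since $\Lambda\ge T$, we also have
\begin{equation}
\sum_nw(\eta+2\pi n)\,e^{4(\eta+2\pi n)^2/\pi^2}\le C\label{wall}
\end{equation}
for all $\eta$.

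We begin with the upper bound. Define a comparison model by replacing both $m_\theta$ terms in (\ref{ham}) with $m_\theta\sum_i\cos^2\theta_i$, summed over all sites. Give each plaquette an extra weight $z^{q_p^2}$ with $0\le z\le e$, and call the partition function $Z(z)$. The replacement never raises the energy, and it leaves vortex-free configurations unchanged. Jensen's inequality therefore gives
\begin{equation}
Nn_V\le\ln\big\langle e^{\sum_pq_p^2}\big\rangle\le\ln\frac{Z(e)}{Z(0)}.\label{jensen}
\end{equation}
Now close the sample into a torus, with partition function $Z_t(z)$. Dropping the constraint $q_p=0$ on the seam shows that $Z_t(0)\le C^LZ(0)$. Keeping only $|\eta|\le\pi$ on the seam shows that $Z_t(e)\ge e^{-O(L)}Z(e)$. So we may use $Z_t$ in (\ref{jensen}) at a cost of $O(L)$.

The comparison model has only reflection symmetric site, bond and plaquette terms. It is thus reflection positive about lines of sites. Tile the torus with blocks of $3\times3$ plaquettes. For any function $f\ge0$ of one block, the chessboard estimate \cite{fils} states that $\av f\le\av{\prod_bf_b}^{9/N}$, where the $f_b$ are the reflected copies of $f$ in the $N/9$ blocks. We take $f=q_p^2$ for the central plaquette.

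To estimate $\av{\prod_bf_b}$, use $q^2z^{q^2}\le ze^{2q^2}$ on the central plaquettes. On all others use $z^{q^2}\le e^{2q^2}$ and discard the core energy. Because $q_p^2\le\sum_{\langle ij\rangle\in p}\eta_{ij}^2/\pi^2$, Eq.~(\ref{wall}) bounds the sums over $n_{ij}$ by $C^N$. The central plaquettes are all vortices and share no corners, so each contributes its own factor
\begin{equation}
z\int d^4\theta\;e^{-4\beta m_n\sin^6\bar\theta}\le Cz\epsilon^4.\label{core}
\end{equation}
The inequality holds because $\bar\theta\le t$ forces all four angles below $4t$, and similarly near $\pi$. Dividing by $Z_t(z)\ge C^{-N}$ and taking the root, we find $\av{q_p^2}\le Cz\epsilon^4$ in the comparison model. Hence $d\ln Z_t/dz=N\av{q_p^2}/z\le CN\epsilon^4$. Integrating from $0$ to $e$ proves the upper bound.

For the lower bound we return to (\ref{ham}) and create pairs locally. Consider the interior sites of a sublattice with spacing 3. Fix $0<\gamma<1$, and call such a site $i$ good if (a) the 16 plaquettes touching the $3\times3$ block of sites around $i$ contain no vortex, (b) its four bonds have $|\eta|\le\pi$, and (c) the phases of its four neighbors are at least $\gamma$ apart from each other.

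We may assume $n_V\le1/200$, since otherwise there is nothing to prove. A plaquette touches at most four blocks, so the mean fraction of sites violating (a) is at most $36n_V+o(1)<1/4$.

Let $N_b$ be the number of sites violating (b) or (c). These conditions involve disjoint stars of five sites and four bonds. With the weight $\prod w$ alone, the violating configurations of one star have total weight at most $p_0=C[\gamma+(T/\Lambda)^{1/4}]$. Discarding the core energies and using Jensen's inequality, we get for $\lambda>0$
\[
\lambda\av{N_b}\le\ln\av{e^{\lambda N_b}}\le CN+N\ln(1+p_0e^\lambda).
\]
Take $\lambda=\ln(1/p_0)$, with $\gamma$ small and $\Lambda_0$ large. The mean fraction violating (b) or (c) is then also below $1/4$. On average at least half of the sites are good.

Now freeze everything except $\phi_i$, the four integers $n_{ij}$ at $i$, and the nine angles $\theta$ of the block. Suppose the frozen variables admit a good configuration. Apart from a factor containing only frozen variables, all good configurations together weigh at most $C$. In one of them, let $d_1<d_2<d_3<d_4$ be the values of $\eta$ on the bonds leaving $i$. They lie in $[-\pi,\pi]$ and are at least $\gamma$ apart.

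Increase $\phi_i$ continuously by $t$, with $d_1+\pi<t<d_1+\pi+\gamma$. Then $d_1-t$ falls just below $-\pi$, while the other three stay in $[-\pi,\pi]$. Adding one to the integer on the first bond restores $|\eta|\le\pi$. This creates a vortex and an antivortex on the two plaquettes that share this bond, and no others. If their six corners have $\theta\le\epsilon$, the $m_n$ terms cost at most $8T$. The configurations with this pair thus weigh at least $\gamma\epsilon^6/C$. The probability of a vortex next to $i$ is therefore at least $\epsilon^6/C$ times the probability that $i$ is good. Summing over $i$ completes the proof of (\ref{density}).

Eq.~(\ref{density}) shows that the density follows neither an activated law nor a scaling function of $T/xJ$. The vortices stay dilute for all $xJ\lesssim T\ll m_n$, a window whose relative width grows like $1/x$. In this window a typical region much smaller than $(m_n/T)^{1/3}$ contains no vortex. This supports the picture of Ref.~\cite{hl}, but for a different reason. At any fixed $T/xJ$, including the numerical value of $T_c$, we have $x\lesssim n_V\lesssim x^{2/3}$. The SF core is cheap in energy, but by (\ref{core}) it costs an entropy of at least $\frac23\ln(m_n/T)-C$, which diverges as $x\to0$.

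With the measure $\sin\theta\,d\theta$ the same proof doubles both exponents in (\ref{density}). There is no conflict with the simulations, whose representative point $x=0.06$, $T=0.09J$ has $T\approx m_n$.

Transport requires a dynamics. Let each site have its own bath, which updates $\phi_i$, $\theta_i$ and the integers on the adjacent bonds. The rates obey detailed balance and depend only on the terms of $H$ that contain these variables. Observables evolve with $e^{-t\cL}$, where $\cL=\sum_i\cL_i$. Each $\cL_i$ is nonnegative and self-adjoint with respect to $\av{fg}$. We define the local relaxation time $\tau$ by $\cL_i\le1/\tau$. This covers heat-bath updates at rate $1/\tau$ and Metropolis attempts at rate $1/2\tau$. We assume that a finite sample relaxes at a nonzero rate, so that $\cL$ can be inverted on functions of zero mean. Let $\cL_\ell$ be the sum of the $\cL_i$ in column $\ell$.

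We put a vector potential $a_\ell$ on the $y$ bonds of column $\ell$. The choice $a_\ell=B\ell$ gives a uniform field. The column currents are $I_\ell=-\partial H/\partial a_\ell$, and the total current is $I=\sum_\ell I_\ell$. A common shift of all $a_\ell$ is a gauge transformation. Thus $\av I=0$, there is no static response to this shift, and the Kubo formula reads
\begin{equation}
N\sff=\beta\av{Iu}=\beta\av{u\cL u},\qquad u=\cL^{-1}I.\label{kubo}
\end{equation}
This is the entire conductivity of the order parameter. The quasiparticle conductivity $\sigma_n$ comes in addition.

For the thermoelectric response we give the baths the temperatures $T_i=T+\ell_i\nabla T$. The bath at $i$ alone preserves $e^{-H/T_i}$. To first order the stationary distribution is therefore $1+g$ times the Gibbs distribution, with $\cL g=\beta^2\nabla T\sum_\ell\ell\,\cL_\ell H$. The resulting current $\av{Ig}=N\alpha_{xy}\nabla T$ gives
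\begin{equation}
N\alpha_{xy}=\beta^2\sum_\ell\ell\,\av{H\,\cL_\ell u}.\label{alpha}
\end{equation}
Since $I$ includes the edges of the sample, magnetization currents cancel and (\ref{alpha}) is the transport coefficient \cite{chr}.

Our second result is that, at any temperature and field,
\begin{equation}
\sff\ge\frac{T\tau\,(1-1/L)^2}{16\pi^2n_V+O(1/L)}.\label{flow}
\end{equation}
To see this, let $Y$ be the sum of $\eta_{ij}$ over the $N_y=L(L-1)$ upward bonds. Its average is gauge invariant. Differentiating $\av Y$ with respect to a common shift of the $a_\ell$ gives $\av{YI}=TN_y$. The Cauchy-Schwarz inequality $\av{YI}^2\le\av{Y\cL Y}\av{Iu}$ then yields
\[
N\sff\ge TN_y^2/\av{Y\cL Y}.
\]
For an interior site $i$, let $q$ and $q'$ be the vorticities of the two plaquettes to its left. The circulation of $\eta$ around their union contains the two $y$ bonds at $i$, and no other bond at $i$. An update at $i$ therefore leaves $Y-2\pi(q+q')$ unchanged, and
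\[
\av{Y\cL_iY}\le\frac{4\pi^2}{\tau}\av{(q+q')^2}\le\frac{8\pi^2}{\tau}\av{q^2+q'^2}.
\]
Each plaquette occurs for at most two sites. A boundary site changes $Y$ through at most two bonds and contributes $O(1)$, because $\av{\eta_{ij}^2}$ is bounded independently of $L$. Hence $\av{Y\cL Y}\le16\pi^2Nn_V/\tau+O(L)$, which is (\ref{flow}).

In the language of the flux-flow estimate, the effective friction $\zeta=\Phi_0^2n_V\sff$ is at least $T\tau/4$ in a large sample. Combining this with (\ref{density}) at zero field, we obtain $\sff\ge T\tau(m_n/T)^{2/3}/C$. A conductivity dominated by quasiparticles thus requires $T\tau\lesssim\sigma_nx^{2/3}$ at temperatures of order $xJ$.

We now turn to the Nernst signal. Let $F$ be the free energy and $M=-N^{-1}\partial F/\partial B$. Let $\chi=-\partial M/\partial B$, which is positive for a diamagnet, and let $c$ be the specific heat per site at fixed $B$. Our third result is
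\begin{equation}
\frac Tc\left(\alpha_{xy}-\frac{\partial M}{\partial T}\right)^2+\chi\;\le\;D\,\sff.\label{main}
\end{equation}
It holds in every finite sample and at all $T$ and $B$. The constant $D$ is a microscopic diffusion constant, defined in (\ref{D}) below. The reference value $\partial M/\partial T$ is the St\v{r}eda formula for $\alpha_{xy}$, which in general is not the dc response \cite{auerbach}. Eq.~(\ref{main}) bounds its error.

Besides gauge invariance and detailed balance, the proof uses two properties. First, $I_\ell$ depends only on $a_\ell$ and on variables that the other columns do not update. In particular $\cL_{\ell'}I_\ell=0$ for $\ell'\ne\ell$. This is true for (\ref{ham}), where $A_{ij}$ enters only the bond terms. Second, there are numbers $\gamma_{ij}=\gamma_{ji}\ge0$ such that, for $i\ne j$ and all $f$,
\begin{equation}
\av{\cL_if\,\cL_jf}\ge-\tfrac12\gamma_{ij}\big(\av{f\cL_if}+\av{f\cL_jf}\big).\label{local}
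\end{equation}
In terms of these,
\begin{equation}
D=\tfrac12\max_i\sum_j\gamma_{ij}(\ell_i-\ell_j)^2.\label{D}
\end{equation}

For the dynamics introduced above, suppose that no term of $H$ is affected by both $i$ and $j$. Then $\cL_i$ and $\cL_j$ commute, their product is nonnegative, and $\gamma_{ij}=0$. For any other pair, the Cauchy-Schwarz inequality and $\cL_i^2\le\cL_i/\tau$ give $\gamma_{ij}=1/\tau$. In (\ref{ham}) such pairs are at most two steps apart in each direction, so $D=25/\tau$ for all values of the couplings. With only nearest-neighbor terms one has $D=1/\tau$.

Both properties also hold for the Langevin dynamics of XY and lattice Ginzburg-Landau models \cite{ush,prv}, with any number of competing orders coupled on site. There $\cL_i=\Gamma T\nabla_i^\dagger\nabla_i$, where $\nabla_i$ is the gradient in the fields at site $i$ and $\nabla_i^\dagger=-\nabla_i+\beta\nabla_iH$. Commuting $\nabla_j$ past $\nabla_i^\dagger$ gives the Bochner identity
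\[
\av{\cL_if\,\cL_jf}=\Gamma^2T\big\langle T|\nabla_i\nabla_jf|^2+\nabla_if\cdot H_{ij}\nabla_jf\big\rangle,
\]
with $H_{ij}=\nabla_i\nabla_jH$. Thus (\ref{local}) holds with $\gamma_{ij}=\Gamma\sup\|H_{ij}\|$. Only the gradient terms enter $D$, and the on-site potential that determines the core does not. For the XY model $D=\Gamma\rho_s$.

To prove (\ref{main}), write $\delta I_\ell=I_\ell-\av{I_\ell}$ and define
\[
r_\ell=\delta I_\ell-\cL_\ell u,\qquad
Q_{\ell\ell'}=\frac{\partial^2F}{\partial a_\ell\partial a_{\ell'}}+\beta\av{r_\ell r_{\ell'}}.
\]
The matrix $Q$ is symmetric and its rows sum to zero. For its first term this is gauge invariance. For its second term it follows from $\sum_\ell r_\ell=I-\cL u=0$.

For $\ell\ne\ell'$ the first term equals $-\beta\av{\delta I_\ell\,\delta I_{\ell'}}$, and $\av{\delta I_\ell\,\cL_{\ell'}u}=\av{u\,\cL_{\ell'}I_\ell}=0$. The current correlations therefore cancel, leaving
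\[
Q_{\ell\ell'}=\beta\av{\cL_\ell u\,\cL_{\ell'}u}\qquad(\ell\ne\ell').
\]
Because the rows sum to zero, these elements determine the whole quadratic form. With $r=\sum_\ell\ell\,r_\ell$ we find
\begin{align}
N\chi+\beta\av{r^2}&=\sum_{\ell,\ell'}\ell\,\ell'Q_{\ell\ell'}\nonumber\\
&=-\frac\beta2\sum_{i,j}(\ell_i-\ell_j)^2\av{\cL_iu\,\cL_ju}\nonumber\\
&\le\beta D\av{u\cL u}=ND\sff,\label{key}
\end{align}
where the last line uses (\ref{local}) and (\ref{kubo}).

It remains to extract the Nernst response from $r$. Differentiating $NM=\sum_\ell\ell\av{I_\ell}$ gives $N\partial M/\partial T=\beta^2\sum_\ell\ell\av{H\,\delta I_\ell}$. Subtracting (\ref{alpha}), we obtain the identity
\begin{equation}
\beta^2\av{Hr}=N\left(\frac{\partial M}{\partial T}-\alpha_{xy}\right).\label{streda}
\end{equation}
The mean of $r$ vanishes and the variance of $H$ is $NT^2c$, so $\av{Hr}^2\le NT^2c\av{r^2}$. Inserting this and (\ref{streda}) into (\ref{key}) proves (\ref{main}).

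The positivity behind (\ref{local}) is the one Knabe used to bound spectral gaps \cite{knabe}, and the second line of (\ref{key}) is a form of the IMS localization formula \cite{ims}. Locality has also been used to bound dynamical exponents \cite{msw}. Here it constrains transport coefficients through (\ref{streda}). We used neither translation invariance nor two-dimensionality. Eq.~(\ref{main}) thus also applies to disordered and layered samples, with planes in place of columns.

The constant in (\ref{main}) cannot be lowered. Consider the Langevin XY model at $B=0$ on a two-leg ladder of length $L$, with rungs along $y$. Gauge invariance gives $I=\sum_i(y_i-\bar y)\partial H/\partial\phi_i$, where $\bar y$ is the mean of the $y_i$. Integrating by parts in (\ref{kubo}) and applying the Cauchy-Schwarz inequality, we find $N\sff\le\sum_i(y_i-\bar y)^2/\Gamma=L/2\Gamma$. For $T\to0$ the legs carry the phase differences $\pm B/2$ away from the ends, so $N\chi\to\rho_sL/2+O(1)$. Hence $\chi/D\sff\to1$ for long ladders. The bound is also nearly reached in the bulk, where the Gaussian results \cite{gauss} give $\chi=\frac23D\sff$.

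We can eliminate the magnetization altogether. Consider the region $T_1\le T\le T_1+\Delta T$, $0\le B\le B_1$. Suppose that $\sff\le\sigma_*$ and $c\le c_*$ there, and that the field does not lower the free energy, $F(B)\ge F(0)$. The last condition always holds in the XY model, whose Fourier expansion has positive weights. Let a bar denote the average over this region, uniform in $T$ and with weight $2(B_1-B)/B_1^2$ in $B$. Then
\begin{equation}
\overline{\alpha_{xy}}\le\frac{D\sigma_*B_1}{3\Delta T}+\left(\frac{c_*D\sigma_*}{T_1}\right)^{1/2}.\label{area}
\end{equation}

Indeed, $F$ is even in $B$, so $M$ vanishes at $B=0$. Integration by parts then shows that at each $T$ the field average of $\chi$ is nonnegative and that of $M$ is nonpositive. Eq.~(\ref{main}) gives $\chi\le D\sigma_*$ and hence $-M(T_1,B)\le D\sigma_*B$. The first term of (\ref{area}) therefore bounds $\overline{\partial M/\partial T}$. The second term bounds the average of $\alpha_{xy}-\partial M/\partial T$, by (\ref{main}) and the concavity of the square root.

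At given $D$ and specific heat, no choice of core can thus maintain a large Nernst response over a range of fields and temperatures while $\sff$ becomes arbitrarily small. Conversely, measured values of $\alpha_{xy}$, $M$, $c$ and $\sff$ give a lower bound on $D$. Ref.~\cite{bilbro} reports $6\chi/\sff\approx10$--$30\,\mathrm{cm^2/s}$ in underdoped La$_{2-x}$Sr$_x$CuO$_4$, from data at finite field and frequency. Taken at face value, this requires $D\gtrsim2\,\mathrm{cm^2/s}$ in every model of our class, whether or not its fluctuations form a dilute vortex plasma.

Several questions remain open. The exponents in (\ref{density}) do not match, and its constants are too crude for numerical use at $x=0.06$. We have not located $T_c$ rigorously, and we have no upper bound on $\sff$ in the dilute regime. The first term of (\ref{main}) is of order $B^2$ in weak fields, so it constrains the Nernst signal at finite field and not its initial slope. Finally, we have assumed local relaxational dynamics in a uniform electric field. Charge-conserving dynamics and Fermi liquid backflow \cite{fbc} lie outside this assumption.

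In conclusion, the SF vortex model has a dilute regime that extends from $T\sim xJ$ to $T\sim J$. Its vortex density is bounded by powers of $T/J$, because the core entropy rather than the SF energy limits the number of vortices. The flux-flow conductivity is at least $T\tau/16\pi^2n_V$, and together with the specific heat it limits the Nernst response through Eqs.~(\ref{main}) and (\ref{area}). The need for fast vortices, found earlier in approximate theories, thereby becomes an exact condition on the local relaxation rate, which a cheap core alone cannot circumvent.

\end{document}
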